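\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\etal}{\emph{et al}.}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{A sharp phason gap and sharp satellites in the pinned soliton lattice of CuGeO$_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phason of the field-induced soliton lattice in CuGeO$_3$ has a gap of 0.29~meV, although the lattice is well ordered. Here we prove that dilute defects produce this combination. In the exact ground state of the three-dimensional phase-pinning model with defect concentration $c\to0$, the one-phason spectrum collapses onto a single branch. Its gap is proportional to $\sqrt c$ and is nonzero precisely above the Labusch threshold, while the satellite width is at most of order $c$. We also show that spin isotropy requires a transverse mode of energy $g\mu_BH$ at the satellites, in agreement with the published data.
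\end{abstract}
\maketitle

A spin-Peierls material in a sufficiently strong magnetic field gives up its uniform dimerization and forms an incommensurate (IC) array of domain walls, or solitons, each carrying a spin $\frac12$ per chain. Changing the total spin of this state costs a finite energy, which leads to two gapped transverse branches $\Delta_\pm$ \cite{uhr98}. Sliding the whole array along the chains should cost nothing. A gapless phason is therefore expected to emerge from the IC satellite reflections \cite{bha98}.

In CuGeO$_3$ \cite{has93}, Enderle \etal\ \cite{end00} observed all three branches by neutron scattering, but found the phason to have a gap $\Delta=0.29$~meV. The estimated pinning by the discrete lattice is a hundred times too small \cite{end00,uhr99}. They suggested an enhanced lock-in, and rejected impurities because these would disorder the soliton lattice, contrary to the diffraction data \cite{roe00}. This objection is serious if the gap and the correlation length $\xi$ obey the Fukuyama-Lee relation $\Delta\sim v/\xi$ \cite{fuk78}, with $v$ the phason velocity. The measured dispersion would then imply a satellite width of order 0.009~r.l.u., comparable to the incommensurability $\delta k_{sp}=0.015$ itself.

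There are reasons to doubt that relation in three dimensions. Strong-pinning theory treats each defect independently and finds that it becomes bistable above a threshold strength \cite{lab69,lar79,bla04}. In this approximation Willa \etal\ \cite{wil15} showed that the restoring force on a vortex lattice is set by the jump of the pinning force. For charge-density waves it has been argued that the phase stays coherent over many strong pins \cite{abe85,tuc88}, and Okamoto and Millis \cite{oka15} found an ordered state with gapped fluctuations. Defects are also held responsible for phason gaps in IC dielectrics \cite{bli85}. However, the pins interact through a $1/r$ elastic field, and the ground state is selected from a large number of metastable states. To our knowledge the scattering spectrum of that state has not been derived in a controlled way.

In this letter we obtain this spectrum in the dilute limit, with error bounds and without assuming that the pins are independent. The squared gap turns out to be the restoring force of Ref.~\cite{wil15}. What is new is the proof that it describes the true ground state, that a single sharp branch carries asymptotically all of the one-phason weight, and that the satellites are at the same time much narrower than $\Delta/v$. We then fix the energy of one transverse mode exactly.

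We describe the soliton lattice by its phase $\phi_x$, so that the modulation seen at the satellite $Q$ is proportional to $e^{i(Q\cdot x+\phi_x)}$. The sites $x$ form a periodic cubic array of $N^3$ points. With $\hbar$, the lattice spacings and the phase inertia set to unity, the energy is \cite{fuk78}
\begin{equation}
E[\phi]=\tfrac12\langle\phi,L\phi\rangle+\sum_{y\in P}V(\phi_y-\theta_y),
\label{model}
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the sum over sites. Here $L$ is any real, symmetric, translation-invariant matrix of finite range. Its Fourier transform $\lambda(k)$, the squared frequency of the clean phason, is assumed to lie between two positive multiples of $|k|^2$ throughout the Brillouin zone. Any anisotropy is allowed. Each site belongs to the set $P$ of pins independently with probability $c$, and the phases $\theta_y$ are independent and uniform. The potential $V$ is $2\pi$-periodic and three times continuously differentiable.

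From now on $\phi$ is a global minimum of Eq.~(\ref{model}), and a bar denotes the disorder average. The squared frequencies of the oscillations about $\phi$ are the eigenvalues of
\begin{equation}
\cH=L+\sum_{y\in P}w_y|y\rangle\langle y|,\qquad w_y=V''(\phi_y-\theta_y).
\end{equation}
A displacement $\delta\phi$ changes the scattering amplitude at $Q+k$ by $i\langle f_k,\delta\phi\rangle$, where $f_k(x)=e^{i(k\cdot x-\phi_x)}$. Up to the Bose factor, the normalized one-phason spectrum is thus the probability measure
\begin{equation}
\mu_k=N^{-3}\sum_j|\langle\psi_j,f_k\rangle|^2\,\delta(\omega^2-\omega_j^2),
\end{equation}
with $\psi_j$ the normalized eigenvectors of $\cH$. The elastic intensity at $Q+q$ is $I(q)=N^{-6}|\sum_xe^{i(\phi_x-q\cdot x)}|^2$, and sums to one.

The result is expressed through the energy of a single pin in a surrounding phase $u$,
\begin{equation}
U_u(a)=V(a)+\frac{(a-u)^2}{2G},\quad G=\int\!\frac{d^3k}{(2\pi)^3}\frac1{\lambda(k)}.
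\end{equation}
We exclude only the marginal case, by assuming that $1+GV''(a)>0$ at every global minimum $a$ of every $U_u$. As shown below, the minimum $a(u)$ is then smooth apart from finitely many upward jumps per period. Let $D$ be the sum of these jumps, and set
\begin{equation}
\Delta^2=\frac{cD}{2\pi G}.
\label{gap}
\end{equation}
Our main result is the following.

\emph{Fix $K>0$. For all sufficiently small $c$, all $N\ge1/c$, all allowed wave vectors $|k|\le K\sqrt c$, and $0<s\le1$,}
\begin{equation}
\overline{\mu_k}\big\{|\omega^2-\lambda(k)-\Delta^2|>sc\big\}\le C\,c^{1/32}/s^2 .
\label{A}
\end{equation}
\emph{Moreover, for all sites $x,x'$ and all $\kappa>0$,}
\begin{equation}
\overline{|\phi_x-\phi_{x'}|}\le C(c|x-x'|)^{\frac14},\quad
\sum_{|q|>\kappa}\overline{I(q)}\le C\Big(\frac c\kappa\Big)^{\frac14}.
\label{B}
\end{equation}
\emph{Finally, $\Delta>0$ if and only if $G\max(-V'')>1$.}

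Throughout, $C$ denotes constants which depend only on $L$, $V$ and $K$. The exponents have not been optimized. Taking $s=c^{1/96}$ in Eq.~(\ref{A}) shows that all but a vanishing fraction of the weight lies in a line at $\omega^2=\lambda(k)+\Delta^2$, whose relative width tends to zero when $D>0$. Soft modes of vanishing total weight are not excluded. By Eq.~(\ref{B}) the satellite width is at most of order $c$, whereas $\Delta/v$ is of order $\sqrt c$. The Fukuyama-Lee relation therefore fails by a factor which diverges at least as $c^{-1/2}$.

We begin the proof with the single pin. For given $u_0$ there are finitely many global minima. Each continues to a smooth branch of local minima $a_i(u)$, with $a_i+GV'(a_i)=u$. For $u$ near $u_0$, any near-minimum of $U_u$ lies close to one of these branches, where $U_u$ is uniformly convex. The branch energies have the distinct slopes $(u_0-a_i)/G$, so that the smallest $a_i$ is selected below $u_0$ and the largest above. Covering a period by finitely many such neighborhoods shows that the set $J$ of jump positions is finite in each period. It also shows that, if $U_u(a)\le\min U_u+\eta$ with $\eta$ small, then
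\begin{equation}
\begin{split}
&1+GV''(a)\ge1/C,\\
&|a-a(u)|\le C\sqrt\eta\quad\text{if }\operatorname{dist}(u,J)>C\eta .
\end{split}
\label{near}
\end{equation}
The scattering amplitude of the pin is
\begin{equation}
t(u)=\frac{V''(a(u))}{1+GV''(a(u))}=\frac{1-a'(u)}G .
\end{equation}
Since $a(u+2\pi)=a(u)+2\pi$, its mean over a period is $D/2\pi G=\Delta^2/c$. If $1+GV''\ge0$ everywhere, $U_u$ is convex and there is no jump. Otherwise $a(u)$ must skip the concave region, and $D>0$. This is the Labusch criterion \cite{lab69}.

Next we need to control the ground state. We use the statistical shift symmetry \cite{sch88} together with the concentration of the ground-state energy, as done for Gaussian environments by Dembin \etal\ \cite{dem24}. Fix $P$, write $\cE(\theta)=\min E$, and let $g$ be a real function whose support contains $\nu$ pins. Using $\phi\pm\sigma g$ as a trial state for the phases $\theta\pm\sigma g$ gives, for $\sigma>0$,
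\[
\sigma|\langle Lg,\phi\rangle|\le\tfrac12\sigma^2\langle g,Lg\rangle+\sum_\pm|\cE(\theta\pm\sigma g)-\cE(\theta)| .
\]
Given the phases outside the support, the three energies have the same distribution. Changing one $\theta_y$ changes $\cE$ by at most $\max V-\min V$. By the Efron-Stein inequality \cite{efr81}, a function of $\nu$ independent variables with such bounded differences has variance at most $C\nu$. Averaging over $\theta$ and optimizing $\sigma$, we find
\begin{equation}
\overline{|\langle Lg,\phi\rangle|}\le C\nu^{1/4}\langle g,Lg\rangle^{1/2}
\quad\text{for every fixed }P.
\label{shift}
\end{equation}

Suitable functions $g$ are provided by polynomials in $L$, as in finite-range decompositions of Green functions \cite{bau13}. Write $\lambda=\lambda_{\max}\sin^2\vartheta$ and, for $m$ a power of two, let
\[
p_m(\lambda)=\Big(\frac{\sin m\vartheta}{m\sin\vartheta}\Big)^4 .
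\]
This is a polynomial of degree $2(m-1)$, with $p_m(0)=1$ and $0\le p_m\le\min\{1,C(m|k|)^{-4}\}$. Let $\rho_m$ and $g_m$ have the Fourier transforms $p_m$ and $(1-p_m)/\lambda$. Both vanish beyond a distance $bm$, where $b$ is twice the range of $L$. We use $m\le m_*$, the largest power of two below $N/4b$, so that the $k$ sums of these polynomials equal the corresponding integrals. The bound on $p_m$ then gives
\begin{equation}
\begin{gathered}
Lg_m=\delta_0-\rho_m,\quad\sum_x\rho_m(x)=1,\quad|\rho_m|\le Cm^{-3},\\
g_m(0)=G+O(1/m),\quad\langle g_m,Lg_m\rangle=G+O(1/m).
\end{gathered}
\label{kern}
\end{equation}
The difference $h_m=g_{2m}-g_m$ has the transform $\hat h_m=p_m(1-\cos^4m\vartheta)/\lambda$, which obeys $0\le\hat h_m\le Cm^2p_m$ and $\lambda\hat h_m\le p_m$. Hence $|h_m|\le C/m$ and $\langle h_m,Lh_m\rangle\le C/m$. Summing over scales from $g_1=0$ yields $|g_m(x)|\le C/(1+|x|)$. For the dipole $g=h_m(\cdot-x)-h_m(\cdot-x')$, the inequality $|1-e^{ik\cdot z}|^2\le C\lambda|z|^2$ gives $\langle g,Lg\rangle\le C|x-x'|^2/m^3$.

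Let $u^{m}=\rho_m*\phi$ be the phase averaged on the scale $m$, so that $u^1=\phi$. We have $u^m_x-u^{2m}_x=\langle Lh_m(\cdot-x),\phi\rangle$ and $\overline\nu\le Ccm^3$. Equation (\ref{shift}) and Jensen's inequality now give
\begin{align}
\overline{|u^m_x-u^{2m}_x|}&\le C(cm)^{1/4},\label{mono}\\
\overline{|u^m_x-u^m_{x'}|}&\le C\frac{|x-x'|}m(cm)^{1/4}.\label{dip}
\end{align}
To obtain Eq.~(\ref{dip}), apply Eq.~(\ref{shift}) to the dipoles on the scales $m,2m,\dots,m_*/2$, and sum the geometric series. The remainder is treated with $g=L^{-1}[\rho_{m_*}(\cdot-x)-\rho_{m_*}(\cdot-x')]$. This obeys the dipole bound at scale $m_*$, and has $\overline\nu\le cN^3\le Ccm_*^3$. If one site is conditioned to be a pin, $\overline\nu$ grows by at most one. Both bounds then hold with $(cm)^{1/4}+m^{-1/2}$ in place of $(cm)^{1/4}$.

Summing Eq.~(\ref{mono}) up to a scale comparable to $|x-x'|$ and using Eq.~(\ref{dip}) proves the first half of Eq.~(\ref{B}). It follows that $\sum_q\overline{I(q)}(1-\cos q\cdot z)\le C(c|z|)^{1/4}$. Averaging over $z$ along each axis up to a length $C/\kappa$ proves the second half.

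We now turn to the spectrum. Put $\epsilon=c^{1/32}$ and introduce three lengths,
\[
r\simeq\epsilon^{-4},\qquad n\simeq\epsilon^{-34/3},\qquad R=\epsilon^{-17},
\]
the first two rounded to powers of two. Thus $cn^3\simeq\epsilon^{-2}$ and $R=c^{-1/2}/\epsilon$. Let $B_x$ be the ball of radius $bn$ about $x$. We call $x$ \emph{bad} if $B_x$ contains more than three times its mean number of pins, or if $x$ is a pin with another pin within a distance $br$. By the Chernoff bound the first event is exponentially rare in $\epsilon^{-2}$. A site is therefore bad with probability at most $Cc^2r^3$.

Consider a pin $y$ which is not bad, and write $a=\phi_y-\theta_y$ and $u=u^r_y-\theta_y$. Adding $\sigma g_r(\cdot-y)/g_r(0)$ to $\phi$ affects no other pin and cannot lower the energy. Hence, for all real $\sigma$,
\[
\frac{\sigma(a-u)}{g_r(0)}+\frac{\sigma^2\langle g_r,Lg_r\rangle}{2g_r(0)^2}+V(a+\sigma)-V(a)\ge0 .
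\]
The linear term shows that $|a-u|\le C$. The minima of $U_u$ also lie within a bounded distance of $u$, so Eq.~(\ref{kern}) gives
\begin{equation}
U_u(a)\le\min U_u+C/r .
\label{local}
\end{equation}
In particular, by Eq.~(\ref{near}), $t_y=w_y/(1+Gw_y)$ is bounded.

The $t_y$ are correlated with each other through the ground state. Nevertheless they average as if they were independent. Define
\[
Z_x=\sum_{y\in P}\rho_n(x-y)\,t_y-\Delta^2
\]
if $B_x$ contains no bad site, and $Z_x=0$ otherwise. We claim that
\begin{equation}
\overline{Z_x^2}\le Cc^2\epsilon .
\label{Z}
\end{equation}
Let $\tilde u$ be the integer multiple of $2\pi/\lceil1/\epsilon\rceil$ nearest to $u^n_x$. Let $N_1$ count the pins in $B_x$ with $|u^r_y-u^n_x|>\epsilon$. Let $N_2(\tilde u)$ count those for which $\tilde u-\theta_y$ lies within $C\epsilon$ of $J$. For every other pin, Eq.~(\ref{local}) makes $\phi_y-\theta_y$ a minimum of $U_{\tilde u-\theta_y}$ up to an energy $C\epsilon$. Equation (\ref{near}) then gives $|t_y-t(\tilde u-\theta_y)|\le C\sqrt\epsilon$. Consequently
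\begin{equation}
|Z_x|\le|Y(\tilde u)|+Cc\sqrt\epsilon+Cn^{-3}[N_1+N_2(\tilde u)],
\label{split}
\end{equation}
where $Y(u)=\sum_{y\in P}\rho_n(x-y)t(u-\theta_y)-\Delta^2$.

For fixed $u$, both $Y(u)$ and $N_2(u)$ are sums of independent variables. The first has mean zero and variance at most $Cc/n^3\le Cc^2\epsilon^2$. The second has mean and variance at most $C\epsilon cn^3$. Modulo $2\pi$ there are only $\lceil1/\epsilon\rceil$ possible values of $\tilde u$. Bounding the largest squared fluctuation by the sum over these values, we see that $Y(\tilde u)$ and $n^{-3}N_2(\tilde u)$ have mean square at most $Cc^2\epsilon$. For $N_1$ we use Eqs.~(\ref{mono}) and (\ref{dip}), conditioned on $y\in P$. They bound the mean of $|u^r_y-u^n_x|$ by $C[r^{-1/2}+(cn)^{1/4}]\le C\epsilon^2$. Markov's inequality gives $\overline{N_1}\le C\epsilon cn^3$. Since $N_1\le Ccn^3$ whenever $Z_x\ne0$, this term also contributes at most $Cc^2\epsilon$, which proves Eq.~(\ref{Z}).

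It remains to construct an approximate eigenvector of $\cH$ close to $f_k$. We dress a smooth wave with a correction at each pin, as is familiar from the homogenization of perforated media \cite{cio97}. Write $\|f\|^2$ for the average of $|f(x)|^2$ over sites and disorder. Let $\chi$ be the indicator of the sites farther than $3R$ from every bad site. Let $F_R$ be a fixed smooth nonnegative bump, scaled to radius $R$ and normalized to unit sum, and put
\[
f(x)=e^{ik\cdot x}\,[F_R*(\chi e^{-i\phi})](x).
\]
The probability that $\chi(x)=0$ is at most $CR^3c^2r^3\le C\epsilon$. Together with Eq.~(\ref{B}) this gives
\begin{equation}
\|f-f_k\|^2\le C\epsilon+C(cR)^{1/4}\le C\epsilon .
\label{ff}
\end{equation}
The envelope of $f$ has first and second differences of order $1/R$ and $1/R^2$, and $|\nabla\lambda(k)|\le C|k|$. Hence, at every site,
\begin{equation}
|[L-\lambda(k)]f|\le C(|k|/R+R^{-2})\le Cc\epsilon .
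\label{Lf}
\end{equation}
No bad site lies within $2R$ of the support of $f$, and $2R>18bn$ for small $c$.

On the pins, define the matrices $T=\operatorname{diag}(t_y)$ and $\Gamma_{yy'}=g_n(y-y')-G\delta_{yy'}$. In the row of a pin which is not bad, the absolute values of the entries of $T\Gamma$ sum to at most $C/n+Ccn^3/r\le C\epsilon^2$. Set
\begin{equation}
\alpha=\sum_{j=0}^{16}(-T\Gamma)^jTf,\qquad\psi=f-g_n*\alpha .
\end{equation}
Each factor of $\Gamma$ enlarges the support by at most $bn$. No bad pin is therefore reached, and $\alpha_y=t_yf(y)+O(\epsilon^2)$. Using $Lg_n=\delta_0-\rho_n$ and writing $\Omega=\lambda(k)+\Delta^2$, we have the identity
\begin{equation}
\begin{split}
(\cH-\Omega)\psi={}&[L-\lambda(k)]f+(\rho_n*\alpha-\Delta^2f)\\
&+e+\Omega\,g_n*\alpha ,
\end{split}
\label{res}
\end{equation}
where $e$ is supported on the pins and equals
\[
e_y=w_y\psi(y)-\alpha_y=(1+Gw_y)\,[(-T\Gamma)^{17}Tf]_y .
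\]

The four terms in Eq.~(\ref{res}) are bounded as follows. i) The first is covered by Eq.~(\ref{Lf}). ii) The second vanishes unless $x$ is within $17bn$ of the support of $f$, in which case $B_x$ contains no bad site. Across $B_x$ the function $f$ varies by at most $Cn(|k|+1/R)\le C\epsilon^2$. This term is therefore $f(x)Z_x+O(c\epsilon^2)$, and Eq.~(\ref{Z}) applies. iii) The third obeys $|e_y|\le C\epsilon^{34}=Cc\epsilon^2$. iv) Wherever $g_n*\alpha$ is nonzero, at most $Ccn^3$ pins contribute to it. The Cauchy-Schwarz inequality gives $\|g_n*\alpha\|^2\le Ccn^3\cdot c\sum_xg_n(x)^2\le Cc^2n^4\le C\epsilon$, and $\Omega\le Cc$. With Eq.~(\ref{ff}) we conclude that
\[
\|\psi-f_k\|^2\le C\epsilon,\qquad\|(\cH-\Omega)\psi\|^2\le Cc^2\epsilon .
\]
Let $\Pi$ project on the eigenvalues of $\cH$ farther than $sc$ from $\Omega$. Then $\|\Pi f_k\|\le\|f_k-\psi\|+\|(\cH-\Omega)\psi\|/sc$. The square of the left side is the quantity in Eq.~(\ref{A}), and the proof is complete.

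For the usual potential $V=-V_0\cos a$ the gap is explicit. When $0\le u<\pi$ the minimum lies in $[0,\pi]$, where $a+GV_0\sin a$ is concave. The non-marginality assumption thus holds for all $GV_0\ne1$, and a jump can occur only at $u=\pi$. There is none for $GV_0<1$. For $GV_0>1$ the minimum jumps from $\pi-\beta$ to $\pi+\beta$, and
\begin{equation}
\Delta^2=\frac{c\beta}{\pi G},\qquad\beta=GV_0\sin\beta,\quad0<\beta<\pi .
\end{equation}
For hard pins the gap saturates at $\Delta^2=c/G$.

We now compare with CuGeO$_3$. The dispersion in Eq.~(\ref{A}) has the form fitted in Ref.~\cite{end00}, and the gap contains no explicit dependence on $\delta k_{sp}$. A nonzero $D$ means that the pins are bistable, which would fit the hysteresis seen by ESR \cite{pal96}. A numerical comparison can only be rough, since the phason dispersion $\lambda_\perp$ across the chains was not reported. The measured slope of 32~meV/r.l.u.\ gives $v=5.1$~meV in our units. For weakly coupled chains $G\approx1/(2vW)$, where $1/W$ is the zone average of $\lambda_\perp^{-1/2}$. Taking $W=2$--3~meV, the scale of the interchain triplet dispersion, single-site hard pins would have to number $(3\text{--}4)\times10^{-3}$ per Cu. This is high for a nominally pure crystal, although defects acting over the soliton width would be more efficient. The defect content of the samples was not given. Our result thus removes the objection to impurity pinning, but does not establish that it is the operative mechanism in those crystals. It can be tested by weak doping, under which $\Delta^2$ should grow linearly with $c$.

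The transverse spectrum supplies a reference line which such doping cannot move. Consider any spin-phonon Hamiltonian which is spin-isotropic apart from a uniform Zeeman term. Interchain couplings, dynamical phonons and non-magnetic defects may all be present. A ground state $|0\rangle$ with $S^z_{tot}=M>0$ is annihilated by $S^+_{tot}$, which would otherwise lower its energy. By Larmor's theorem, $|1\rangle=S^-_{tot}|0\rangle/\sqrt{2M}$ is an exact eigenstate with excitation energy $g\mu_BH$. This mode is well known at zero wave vector \cite{uhr98,wat13}. At an arbitrary wave vector $q$, the relation $[S^+_{tot},S^-_q]=2S^z_q$ gives
\begin{equation}
|\langle1|S^-_q|0\rangle|^2=\frac2M\,|\langle0|S^z_q|0\rangle|^2 .
\end{equation}
The transverse scattering therefore contains an exact copy of the elastic magnetic pattern at the energy $g\mu_BH$. At a satellite of amplitude $m_Q$ its weight per spin is $2|m_Q|^2/m_0$, where $m_0$ is the mean value of $S^z$.

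The published data contain this mode. At 14.5~T the upper branch $\Delta_-$ was fitted with a minimum of 1.7~meV and a slope of 48(5)~meV/r.l.u.\ \cite{end00}. At the satellite this fit gives $\sqrt{1.7^2+(48\times0.015)^2}=1.85(6)$~meV, where the uncertainty includes the rounding of the minimum. With $g=2.199$ the predicted energy is 1.846~meV. The comparison has no adjustable parameter, and confirms that the upper branch is the one which lowers the total spin.

In summary, we have proved that dilute strong pins give a three-dimensional IC modulation a sharp phason branch with $\Delta^2=cD/2\pi G$, while the satellite width remains at most of order $c$. A gapped phason and a well-ordered soliton lattice are thus compatible without any lock-in. The theorem concerns harmonic oscillations about the ground state of the phase model with independent random pinning phases, and does not cover dislocations or history-dependent states. We have also identified $\Delta_-$ at the satellites as the Larmor mode. In lightly doped CuGeO$_3$ the two modes should behave differently at the same wave vector: the phason gap should rise as $\sqrt c$, while the Larmor mode stays at $g\mu_BH$.

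\end{document}
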